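\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem*{introthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sd}{\mathbb{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\bary}{\operatorname{bar}}
\newcommand{\ha}{\widehat{\alpha}}
\newcommand{\ho}{\widehat{\omega}}

\begin{document}
\title[Transport-entropy inequalities without symmetry]{Transport-entropy forms of the Blaschke-Santal\'o inequality without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fradelizi, Gozlan, Sadovsky and Zugmeyer proved sharp transport-entropy inequalities for pairs of symmetric measures, the reference measure being spherically invariant. We remove the symmetry assumption. Their inequalities hold for every pair after a conformal normalization depending on a single vector. They also hold without normalization, for a finite cost which differs from theirs at the sixth order near the diagonal, up to a remainder which vanishes when the two measures have the same mean direction. In particular, we obtain a spherical form of Fathi's inequality with the optimal constant: $\frac{n+1}{2}W_2^2(\nu_1,\nu_2)\le H(\nu_1|\sigma)+H(\nu_2|\sigma)$ whenever $\nu_1,\nu_2$ are probability measures on $\Sd^n$ with the same barycenter. If only one of them is centered and $n\ge2$, this is false even with the constant $n/2$.
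\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

According to the Blaschke-Santal\'o inequality, a convex body $K\subset\R^n$ with barycenter at the origin and its polar $K^\circ=\{y: x\cdot y\le1,\ \forall x\in K\}$ satisfy
\begin{equation}\label{eq:BS}
|K||K^\circ|\le|B_2^n|^2.
\end{equation}
Lutwak \cite{Lut91} showed that $K$ need only be starshaped, and functional versions were developed in \cite{Bal86,AKM04,FM07,Leh09}. By duality, Fathi \cite{Fat18} turned them into an inequality for the standard Gaussian measure $\gamma$: if $\nu_1$ or $\nu_2$ is centered, then
\begin{equation}\label{eq:Fathi}
\tfrac12W_2^2(\nu_1,\nu_2)\le H(\nu_1|\gamma)+H(\nu_2|\gamma).
\end{equation}
Here $W_2$ is the quadratic Wasserstein distance, and $H(\nu|\mu)=\int\log\frac{d\nu}{d\mu}\,d\nu$ is the relative entropy, equal to $+\infty$ unless $\nu\ll\mu$. Translating the measures, one sees that it is equivalent to state \eqref{eq:Fathi} for pairs with the same barycenter.

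Fradelizi, Gozlan, Sadovsky and Zugmeyer \cite{FGSZ} found counterparts of \eqref{eq:Fathi} for a large family of models. Call a weight $\rho:\R_+\to(0,\infty)$ \emph{admissible} if it is continuous and non-increasing, $t\mapsto\log\rho(e^t)$ is concave, and $\int_{\R^n}\rho(|x|^2)\,dx<\infty$. Let $\mu_\rho$ be the probability measure with density proportional to $\rho(|x|^2)$, and put
\[
\omega_\rho(x,y)=\log\frac{\rho(x\cdot y)^2}{\rho(|x|^2)\rho(|y|^2)}\quad\text{if }x\cdot y\ge0,\qquad \omega_\rho(x,y)=+\infty\quad\text{otherwise.}
\]
For a cost $\omega$, write $\T_\omega(\nu_1,\nu_2)$ for the infimum of $\int\omega\,d\Pi$ over the couplings $\Pi$ of $\nu_1$ and $\nu_2$. Then \cite[Theorem 3.1\,(ii)]{FGSZ} asserts that
\begin{equation}\label{eq:FGSZ}
\T_{\omega_\rho}(\nu_1,\nu_2)\le H(\nu_1|\mu_\rho)+H(\nu_2|\mu_\rho)
\end{equation}
when $\nu_1$ and $\nu_2$ are both \emph{symmetric}, that is, invariant under $x\mapsto-x$. On the sphere $\Sd^n\subset\R^{n+1}$, with uniform probability measure $\sigma$ and cost $\alpha(u,v)=-\log(u\cdot v)_+$, the corresponding statement \cite[Theorem 3.7]{FGSZ} is
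\begin{equation}\label{eq:FGSZ-sphere}
(n+1)\T_\alpha(\nu_1,\nu_2)\le H(\nu_1|\sigma)+H(\nu_2|\sigma),
\end{equation}
again for symmetric pairs; the case $\nu_2=\sigma$ is due to Kolesnikov \cite{Kol20}. In terms of the geodesic Wasserstein distance, this gives the sharp inequality
\begin{equation}\label{eq:W2}
\frac{n+1}{2}W_2^2(\nu_1,\nu_2)\le H(\nu_1|\sigma)+H(\nu_2|\sigma).
\end{equation}

Symmetry amounts to infinitely many constraints, whereas \eqref{eq:Fathi} needs only $n$, and it is asked in \cite{FGSZ} how far it can be relaxed. That paper obtains a centered inequality for the Barenblatt profiles. It also notes that symmetry can be dropped if $x\cdot y$ is changed into $|x\cdot y|$, but the resulting cost does not distinguish $x$ from $-x$. For the sphere and for Cauchy distributions, it shows that \eqref{eq:FGSZ-sphere} and \eqref{eq:FGSZ} fail when only one measure is symmetric. Since then, Courtade and Wang \cite{CW25} have removed symmetry from generalized inequalities of Gaussian type. Santal\'o inequalities for general costs are studied in \cite{LMR26,KLR26}, and \cite{KLR26} analyses \eqref{eq:FGSZ-sphere} and its deficit for symmetric measures. Rotem \cite{Rot26} has extended \eqref{eq:BS} to even log-concave measures, for symmetric bodies. For centered pairs on the sphere, we know of no earlier constant in \eqref{eq:W2} better than $n/4$, which follows from the triangle inequality and from Talagrand's inequality $\frac n2W_2^2(\nu,\sigma)\le H(\nu|\sigma)$ \cite{OV00}.

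Our first objective is to extend \eqref{eq:FGSZ} and \eqref{eq:FGSZ-sphere}, with their exact costs, to all pairs. Just as a general convex body has to be translated before \eqref{eq:BS} applies, a general pair has to be put in a suitable position. We use the conformal dilations $M_z$ of the unit sphere, defined in \eqref{eq:Mz} below, and extend them to the ambient space by $M_z(ru)=rM_z(u)$. The map $M_0$ is the identity. The \emph{angular marginal} $\bar\nu$ of $\nu$ is its image under $x\mapsto x/|x|$. The following is proved in Theorems \ref{thm:position} and \ref{thm:main}.

\begin{introthm}
Let $n\ge2$, let $\rho$ be admissible and let $\nu_1,\nu_2\in\Pc(\R^n)$ have finite entropy relative to $\mu_\rho$. There is $z\in\R^n$, depending only on $\bar\nu_1$ and $\bar\nu_2$, such that the pair $((M_z)_\#\nu_1,(M_{-z})_\#\nu_2)$ satisfies \eqref{eq:FGSZ}. If $\bar\nu_1$ and $\bar\nu_2$ are symmetric, one can take $z=0$. The same holds for \eqref{eq:FGSZ-sphere} on $\Sd^n$, $n\ge1$, with $z\in\R^{n+1}$.
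\end{introthm}

Our second and main objective is to eliminate the unknown vector $z$, in favor of an explicit centering condition. The cost must then be modified, since $\T_\alpha$ and $\T_{\omega_\rho}$ can be infinite for centered pairs of finite entropy (Remark \ref{rem:infinite}). Let $\theta(x,y)\in[0,\pi]$ be the angle between $x$ and $y$. We replace the cosine by
\begin{equation}\label{eq:Gamma}
\Gamma(\theta)=\min\left\{e^{-\theta^2/2},\ \cos\theta+(1-\cos\theta)^3\right\},
\end{equation}
which is positive and satisfies $\cos\theta\le\Gamma(\theta)\le\cos\theta+\theta^6/8$, and we set
\[
\ha(u,v)=-\log\Gamma(\theta(u,v)),\qquad
\ho_\rho(x,y)=\log\frac{\rho\big(|x||y|\,\Gamma(\theta(x,y))\big)^2}{\rho(|x|^2)\rho(|y|^2)}.
\]
Writing $\bary(\nu)=\int u\,d\nu(u)$, we show the following in Theorem \ref{thm:sphere}.

\begin{introthm}
For all $n\ge1$ and all $\nu_1,\nu_2\in\Pc(\Sd^n)$,
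\[
(n+1)\T_{\ha}(\nu_1,\nu_2)\le H(\nu_1|\sigma)+H(\nu_2|\sigma)+400(n+1)|\bary(\nu_1)-\bary(\nu_2)|^2.
\]
In particular, \eqref{eq:W2} holds for every pair with the same barycenter.
\end{introthm}

On $\R^n$, the role of the barycenter is taken by the \emph{mean direction} $m(\nu)=\int_{x\neq0}\frac{x}{|x|}\,d\nu(x)$. It requires no moment assumption, which matters for Cauchy distributions. For an absolutely continuous $\nu$, it vanishes exactly when the origin is the geometric median of $\nu$. Theorem \ref{thm:main} contains the following.

\begin{introthm}
Let $n\ge2$ and let $\rho$ be admissible. For all $\nu_1,\nu_2\in\Pc(\R^n)$,
\[
\T_{\ho_\rho}(\nu_1,\nu_2)\le H(\nu_1|\mu_\rho)+H(\nu_2|\mu_\rho)+400\,n\,|m(\nu_1)-m(\nu_2)|^2.
\]
\end{introthm}

Sharpness is discussed in Section \ref{sec:sharp}. On the sphere, the constant in front of the transport cost is optimal, and so is the remainder, up to the numerical factor $400$. One may hope, as in \eqref{eq:Fathi}, to center only one of the measures. The constant could then be at most $n/2$, which is optimal in Talagrand's inequality. We show in Proposition \ref{prop:one} that even this fails, for every $n\ge2$.

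The proofs borrow several classical ideas. Conformal normalization through a fixed point theorem is Hersch's device \cite{Her70}, and a fixed point argument was used by Fradelizi and Meyer \cite{FM07} to find a center for functional Santal\'o inequalities. As in \cite{Fat18,FGSZ}, we pass from volumes to entropies by the duality of Bobkov and G\"otze \cite{BG99}. The use of the Pr\'ekopa-Leindler inequality along rays goes back to Ball \cite{Bal86}. The main new point is Lemma \ref{lem:key}: moving two points by \emph{opposite} conformal dilations can lower the cost below $\ha$ only through a linear function of their difference, once Jacobians are taken into account.

\section{Transport-entropy inequalities on the sphere}

We shall use three known facts.
\begin{itemize}
\item Inequality \eqref{eq:BS} holds for every star body with positive continuous radial function and barycenter at the origin (\cite[Theorem 3.15]{Lut91}; see also \cite[Theorem 2.1]{FGSZ}).
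\item If a cost $\omega$ on a product of Polish spaces is lower semicontinuous with values in $[0,+\infty]$, then an optimal coupling exists, and $\T_\omega(\nu_1,\nu_2)$ is the supremum of $\int\phi\,d\nu_1+\int\psi\,d\nu_2$ over bounded continuous $\phi,\psi$ with $\phi(x)+\psi(y)\le\omega(x,y)$ \cite[Theorems 4.1 and 5.10]{Vil09}.
\item For probability measures $\mu,\nu$ and a bounded measurable function $\phi$,
\begin{equation}\label{eq:Gibbs}
\int\phi\,d\nu\le H(\nu|\mu)+\log\int e^\phi\,d\mu.
\end{equation}
\end{itemize}

\subsection{Conformal position of a pair of measures}
Let $n\ge1$. Write $z\in\R^{n+1}$ as $z=se$ with $s\ge0$ and $e\in\Sd^n$, and put $c=\sqrt{1+s^2}$. For $u\in\Sd^n$, let $u_e=u\cdot e$ and $u^\perp=u-u_ee$. Define
\begin{equation}\label{eq:Mz}
J_z(u)=c+su_e,\qquad M_z(u)=\frac{u^\perp+(cu_e+s)e}{J_z(u)}.
\end{equation}
Both are continuous in $(z,u)$. The map $M_z$ is a dilation in stereographic coordinates with poles $\pm e$. It is a conformal diffeomorphism of $\Sd^n$ which multiplies lengths by $1/J_z$, so that
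\begin{equation}\label{eq:entropy-Mz}
H((M_z)_\#\nu|\sigma)=H(\nu|\sigma)+n\int\log J_z\,d\nu.
\end{equation}

\begin{thm}\label{thm:position}
Let $\nu_1,\nu_2\in\Pc(\Sd^n)$ have finite entropy relative to $\sigma$, and put $\nu_1^z=(M_z)_\#\nu_1$ and $\nu_2^z=(M_{-z})_\#\nu_2$. There exists $z\in\R^{n+1}$ such that
\begin{equation}\label{eq:position}
(n+1)\T_\alpha(\nu_1^z,\nu_2^z)\le H(\nu_1^z|\sigma)+H(\nu_2^z|\sigma).
\end{equation}
One can take $z=0$ if $\nu_1,\nu_2$ are symmetric or, more generally, invariant under a closed subgroup of $O(n+1)$ with no nonzero fixed vector.
\end{thm}

\begin{proof}
Denote the right-hand side of \eqref{eq:position} by $h(z)$. It is finite and continuous by \eqref{eq:entropy-Mz}. Let $\mathcal A$ be the set of pairs of continuous functions on $\Sd^n$ such that $\phi(u)+\psi(v)\le(n+1)\alpha(u,v)$ for all $u,v$, and let
\[
\mathcal A_z=\left\{(\phi,\psi)\in\mathcal A:\ \int\phi\,d\nu_1^z+\int\psi\,d\nu_2^z>h(z)\right\}.
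\]
These sets are convex. By duality, \eqref{eq:position} holds if and only if $\mathcal A_z$ is empty. Put
\[
b(\phi)=\int u\,e^{\frac{n+2}{n+1}\phi(u)}\,d\sigma(u).
\]

We first claim that
\begin{equation}\label{eq:nonzero}
(\phi,\psi)\in\mathcal A_z\quad\Longrightarrow\quad b(\phi)\ne0.
\end{equation}
Let $K$ and $K'$ be the star bodies with radial functions $e^{\phi/(n+1)}$ and $e^{\psi/(n+1)}$. Since $(\phi,\psi)\in\mathcal A$, we have $K'\subset K^\circ$. Polar coordinates and \eqref{eq:Gibbs} give
\[
\frac{|K||K^\circ|}{|B_2^{n+1}|^2}\ge\int e^\phi\,d\sigma\int e^\psi\,d\sigma\ge\exp\left(\int\phi\,d\nu_1^z+\int\psi\,d\nu_2^z-h(z)\right)>1.
\]
So the barycenter of $K$, which is a positive multiple of $b(\phi)$, is not the origin. This proves \eqref{eq:nonzero}. The last assertion of the theorem follows: averaging an element of $\mathcal A_0$ over the group would give an element of $\mathcal A_0$ with $b(\phi)=0$.

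Next we exhibit elements of $\mathcal A_z$ for large $|z|$. Fix a continuous function $\chi:[-1,1]\to[0,1]$ which vanishes on $[-1,1/\sqrt2]$ and has $\chi(1)=1$. For $L>0$ and $z=se\ne0$, set
\[
\phi^z(u)=L\chi(u\cdot e),\qquad\psi^z(v)=L\big(\chi(-v\cdot e)-1\big).
\]
If $\chi(u\cdot e)$ and $\chi(-v\cdot e)$ are both positive, then $u\cdot v<0$ and $\alpha(u,v)=+\infty$. Otherwise $\phi^z(u)+\psi^z(v)\le0$. Hence $(\phi^z,\psi^z)\in\mathcal A$. Also $b(\phi^z)\cdot z>0$, because $\phi^z$ is nonnegative, nonzero and supported in $\{u_e>0\}$.

For each $\ep>0$, the quantity $M_z(u)\cdot e=(cu_e+s)/(c+su_e)$ tends to $1$ as $s\to\infty$, uniformly on $\{u_e\ge-1+\ep\}$. Since $\nu_1,\nu_2\ll\sigma$, they give uniformly small mass to small caps. There is therefore $R>0$ such that
\[
\int\chi(u\cdot e)\,d\nu_1^z(u)\ge\frac34,\qquad\int\chi(-v\cdot e)\,d\nu_2^z(v)\ge\frac34\qquad\text{whenever }|z|=R.
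\]
Choose $L>2\max_{|z|=R}h(z)$. Then $(\phi^z,\psi^z)\in\mathcal A_z$ for $|z|=R$. By continuity, this remains true on a relatively open subset $O_0$ of the ball $D=\{|z|\le R\}$, with $\partial D\subset O_0$ and $0\notin O_0$.

Suppose now that $\mathcal A_z\ne\emptyset$ for all $z\in D$. For a fixed pair in $\mathcal A$, membership in $\mathcal A_z$ is an open condition on $z$. So the compact set $D\setminus O_0$ is covered by open sets $O_1,\dots,O_N\subset D\setminus\partial D$ for which there are pairs $(\phi_i,\psi_i)$ belonging to $\mathcal A_z$ for all $z\in O_i$. Take a continuous partition of unity $(\lambda_i)_{0\le i\le N}$ on $D$ subordinate to $(O_i)_{0\le i\le N}$. By convexity,
\[
(\Phi_z,\Psi_z):=\lambda_0(z)(\phi^z,\psi^z)+\sum_{i=1}^N\lambda_i(z)(\phi_i,\psi_i)\in\mathcal A_z,\qquad z\in D.
\]
The vector field $V(z)=b(\Phi_z)$ is continuous, and does not vanish by \eqref{eq:nonzero}. Brouwer's theorem gives a fixed point of $z\mapsto-RV(z)/|V(z)|$. At this point $|z|=R$ and $V(z)\cdot z<0$. This is impossible, because $\Phi_z=\phi^z$ on $\partial D$.
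\end{proof}

\subsection{Elimination of the conformal parameter}

\begin{thm}\label{thm:sphere}
For all $n\ge1$ and all $\nu_1,\nu_2\in\Pc(\Sd^n)$,
\begin{equation}\label{eq:sphere}
(n+1)\T_{\ha}(\nu_1,\nu_2)\le H(\nu_1|\sigma)+H(\nu_2|\sigma)+400(n+1)|\bary(\nu_1)-\bary(\nu_2)|^2.
\end{equation}
In particular, since $\ha\ge\theta^2/2$, Inequality \eqref{eq:W2} holds as soon as $\bary(\nu_1)=\bary(\nu_2)$.
\end{thm}

It is convenient to use the variable $\tau=\sin^2(\theta/2)$, so that $\cos\theta=1-2\tau$ and the second term in \eqref{eq:Gamma} is $1-2\tau+8\tau^3$. As $e^{-\theta^2/2}\le e^{-2\tau}\le1-2\tau+2\tau^2$, we have
\begin{equation}\label{eq:large-angle}
\Gamma(\theta)=e^{-\theta^2/2}\qquad\text{if }\tau\ge1/4.
\end{equation}
Both terms in \eqref{eq:Gamma} decrease for $\tau\le1/4$, so $\Gamma$ is decreasing. Using $\theta\le\pi\sqrt\tau$ for $\tau\ge1/4$, and $\Gamma\ge1-2\tau$ for $\tau\le1/4$, we also get
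\begin{equation}\label{eq:upper}
\ha\le5\tau.
\end{equation}

In view of \eqref{eq:entropy-Mz}, Theorem \ref{thm:position} is a transport-entropy inequality for the original pair $(\nu_1,\nu_2)$, with the cost
\[
\alpha_z(u,v)=(n+1)\,\alpha(M_z(u),M_{-z}(v))-n\log\big(J_z(u)J_{-z}(v)\big).
\]
The next lemma bounds this cost from below.

\begin{lem}\label{lem:key}
Let $z=se$ and $u,v\in\Sd^n$, and put $\ell=sc(u_e-v_e)$ and $k=s^2(1-u_ev_e)\ge0$. Then
\[
\alpha_z(u,v)\ge(n+1)\,\ha(u,v)+(n+2)\left(\ell+\frac k4\right).
\]
\end{lem}

\begin{proof}
Let $\theta=\theta(u,v)$, $\tau=\sin^2(\theta/2)$ and $w=k+\ell$. Expanding the products gives
\begin{align*}
J_z(u)J_{-z}(v)&=(c+su_e)(c-sv_e)=1+w,\\
u^\perp\cdot v^\perp+(cu_e+s)(cv_e-s)&=u\cdot v-w.
\end{align*}
Hence $M_z(u)\cdot M_{-z}(v)=(1-2\tau-w)/(1+w)$. This is at most $1$, so we can write $w=r^2-\tau$ with $r\ge0$. We may assume that it is positive, since otherwise $\alpha_z(u,v)=+\infty$. Thus $r^2<1-\tau$.

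\emph{Step 1: a lower bound on $k$.} We claim that $k\ge\delta^2$, where $\delta=(\sqrt\tau-r)_+$. This is clear if $k\ge\tau$, so assume $k<\tau$. Write $u_e=\cos a$ and $v_e=\cos a'$ with $a,a'\in[0,\pi]$, and let $p=\sin^2\frac{a-a'}2$ and $q=\sin^2\frac{a+a'}2$. Then
\[
k=s^2(p+q),\qquad\ell^2=4s^2(1+s^2)pq.
\]
We have $p\le\tau$ because $|a-a'|\le\theta$, and $s^2q\le k<\tau$. Therefore
\[
\ell^2=4s^2(pq+p\,s^2q)\le4s^2\tau(q+p)=4\tau k.
\]
It follows that $r^2=\tau+k+\ell\ge(\sqrt\tau-\sqrt k)^2$, which proves the claim.

Since $\ell+k/4=w-3k/4$, it now suffices to prove that $F\ge-(n+1)\log\Gamma(\theta)$, where
\[
F=-(n+1)\log(1-2\tau-w)+\log(1+w)+(n+2)\left(\tfrac34\delta^2-w\right).
\]

\emph{Step 2: $F\ge(n+1)\theta^2/2$.} Put $y=r^2/(1-\tau)\in[0,1)$. Then $1-2\tau-w=(1-\tau)(1-y)$ and $1+w=(1-\tau)(1+y)$. From $-\log(1-y)\ge y$ and $\log\frac{1+y}{1-y}\ge2y$ we obtain
\[
F\ge-n\log(1-\tau)+(n+2)\left(\tau+\frac{\tau r^2}{1-\tau}+\frac34\delta^2\right).
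\]
The Cauchy-Schwarz inequality gives $\frac{\tau r^2}{1-\tau}+\delta^2\ge\tau(r+\delta)^2\ge\tau^2$. Hence
\begin{equation}\label{eq:F}
F\ge-n\log(1-\tau)+(n+2)\left(\tau+\tfrac34\tau^2\right).
\end{equation}
Recall the expansion
\[
\frac{\theta^2}4=\arcsin^2\sqrt\tau=\sum_{j\ge1}\frac{b_j}j\tau^j,\qquad b_1=1,\quad b_{j+1}=\frac{2j}{2j+1}b_j.
\]
By induction, $b_j\le j^{-1/2}$. Since $n\ge1$,
\[
\frac{2(n+1)b_j-n}{n+2}=2b_j-1+\frac{2(1-b_j)}{n+2}\le\frac{4b_j-1}3.
\]
With $g(x)=4x^{-3/2}-x^{-1}$, we deduce that
\[
\frac{n+1}2\theta^2+n\log(1-\tau)\le(n+2)\bigg(\tau+\frac{\tau^2}3\sum_{j\ge2}g(j)_+\bigg).
\]
The function $g$ is nonnegative and convex on $[3/2,16]$, and nonpositive on $[16,\infty)$. So
\[
\sum_{j\ge2}g(j)_+\le\int_{3/2}^{16}g(x)\,dx=8\sqrt{2/3}-2-\log\frac{32}3=2.16\ldots<\frac94.
\]
Comparison with \eqref{eq:F} completes this step.

\emph{Step 3: small angles.} By \eqref{eq:large-angle}, it remains to show that $e^{-F/(n+1)}\le1-2\tau+8\tau^3$ when $\tau<1/4$.

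If $w\ge0$, then $\delta=0$. In this range, for fixed $\tau$,
\[
\frac{\partial F}{\partial w}=\frac{n+1}{1-2\tau-w}+\frac1{1+w}-(n+2)\ge(n+1)(1+w)+(1-w)-(n+2)\ge0.
\]
Hence $F\ge-(n+1)\log(1-2\tau)$, which is enough.

If $w<0$, put $t=-w=2\sqrt\tau\,\delta-\delta^2$. Then $0<t\le\tau<1/4$ and $t\le\delta$, so that
\[
\log(1-t)+t\ge-\frac{t^2}{2(1-t)}\ge-\frac34\delta^2.
\]
Thus $F/(n+1)\ge-\log(1-2\tau+t)+t+\frac34\delta^2$, and
\[
e^{-F/(n+1)}\le\frac{1-2\tau+t}{1+t+\frac34\delta^2}=1-2\tau+\frac{4\tau^{3/2}\delta-\left(\frac34+\frac\tau2\right)\delta^2}{1+t+\frac34\delta^2}\le1-2\tau+\frac{16}3\tau^3.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sphere}]
Write $H_i=H(\nu_i|\sigma)$, which we may assume finite, and $\Delta=|\bary(\nu_1)-\bary(\nu_2)|$. Let $z=se$ be given by Theorem \ref{thm:position}. Pulling back an optimal coupling of $\nu_1^z$ and $\nu_2^z$, and using \eqref{eq:entropy-Mz}, we get a coupling $\Pi$ of $\nu_1$ and $\nu_2$ with $\int\alpha_z\,d\Pi\le H_1+H_2$. Now
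\[
\int\ell\,d\Pi=sc\,e\cdot(\bary(\nu_1)-\bary(\nu_2))\ge-sc\Delta.
\]
With $A=\int(1-u_ev_e)\,d\Pi\ge0$, Lemma \ref{lem:key} gives
\begin{equation}\label{eq:integrated}
H_1+H_2\ge(n+1)\T_{\ha}(\nu_1,\nu_2)+(n+2)\left(\tfrac14s^2A-sc\Delta\right).
\end{equation}
This proves the theorem when $\Delta=0$.

For the general case we need a lower bound on $A$. Observe that
\begin{equation}\label{eq:perp}
|u^\perp\cdot v^\perp|\le\tfrac12\left(|u^\perp|^2+|v^\perp|^2\right)\le1-u_ev_e.
\end{equation}
Consequently $\tau\le1-u_ev_e$, and \eqref{eq:upper} gives $\T_{\ha}(\nu_1,\nu_2)\le5A$. We may therefore assume that $H_1+H_2\le5(n+1)A\le10nA$.

Let $A_i=\int|u^\perp|^2\,d\nu_i>0$. For $t>0$, the function $t(|u^\perp|^2+t^2u_e^2)^{-(n+1)/2}$ has integral $1$ with respect to $\sigma$, as one sees by computing the volume of an ellipsoid in polar coordinates. By \eqref{eq:Gibbs} and Jensen's inequality,
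\[
H_i\ge\log t-\frac{n+1}2\log(A_i+t^2).
\]
The choice $t^2=A_i$ yields $H_i\ge-\frac n2\log(4A_i)$. Using \eqref{eq:perp} again,
\[
A\ge\sqrt{A_1A_2}\ge\tfrac14e^{-(H_1+H_2)/n}\ge\tfrac14e^{-10A}.
\]
As $\frac14\exp(-1)>\frac1{11}$, this forces $A>1/11$.

If $\Delta\ge A/2$, then $\T_{\ha}(\nu_1,\nu_2)\le5A\le20\Delta^2/A\le220\Delta^2$, and \eqref{eq:sphere} holds. Suppose that $\Delta<A/2$. Since $\alpha_z$ is finite $\Pi$-almost everywhere, we have $k+\ell<u\cdot v\le1$ almost everywhere, whence $s^2A-sc\Delta\le1$. With $sc\le s^2+\frac12$, this gives $s^2\le\frac2A+\frac12$, so $c^2\le24$. Finally,
\[
\tfrac14s^2A-sc\Delta\ge-\frac{c^2\Delta^2}A\ge-264\Delta^2.
\]
Since $n+2\le\frac32(n+1)$, Inequality \eqref{eq:sphere} follows from \eqref{eq:integrated}.
\end{proof}

Marton's argument gives a counterpart of the concentration inequality for symmetric sets in \cite[Corollary 3.12]{FGSZ}.

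\begin{cor}
Let $A,B\subset\Sd^n$ be Borel sets of positive measure with the same barycenter, at geodesic distance $\theta$ from each other. Then
\[
\sigma(A)\sigma(B)\le\Gamma(\theta)^{n+1}\le e^{-(n+1)\theta^2/2}.
\]
\end{cor}

\begin{proof}
Apply \eqref{eq:sphere} to the normalized restrictions of $\sigma$ to $A$ and $B$. Their entropies are $-\log\sigma(A)$ and $-\log\sigma(B)$, and $\ha\ge-\log\Gamma(\theta)$ on $A\times B$.
\end{proof}

\section{Transport-entropy inequalities for spherically invariant measures}

In this section $n\ge2$, and $\sigma$, $\alpha$, $\ha$ refer to the sphere $\Sd^{n-1}$. The maps $M_z$, $z\in\R^n$, act on $\R^n$ by $M_z(ru)=rM_z(u)$ for $r\ge0$ and $u\in\Sd^{n-1}$.

\subsection{General weights}

\begin{thm}\label{thm:main}
Let $\rho$ be admissible and let $\nu_1,\nu_2\in\Pc(\R^n)$.
\begin{itemize}
\item[$(i)$] One has
\begin{equation}\label{eq:main}
\T_{\ho_\rho}(\nu_1,\nu_2)\le H(\nu_1|\mu_\rho)+H(\nu_2|\mu_\rho)+400\,n\,|m(\nu_1)-m(\nu_2)|^2.
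\end{equation}
\item[$(ii)$] If both entropies are finite, there is $z\in\R^n$, depending only on $\bar\nu_1$ and $\bar\nu_2$, such that $\nu_1^z=(M_z)_\#\nu_1$ and $\nu_2^z=(M_{-z})_\#\nu_2$ satisfy
\[
\T_{\omega_\rho}(\nu_1^z,\nu_2^z)\le H(\nu_1^z|\mu_\rho)+H(\nu_2^z|\mu_\rho)<\infty.
\]
One can take $z=0$ if $\bar\nu_1,\bar\nu_2$ are symmetric, or invariant under a closed subgroup of $O(n)$ with no nonzero fixed vector.
\end{itemize}
\end{thm}

Both parts follow from the results on the sphere, because the deficit can only decrease when one passes to the angular marginals.

\begin{lem}\label{lem:lift}
Let $(\omega,a)$ be either $(\omega_\rho,\alpha)$ or $(\ho_\rho,\ha)$. If $\nu_1,\nu_2$ have finite entropy relative to $\mu_\rho$, then $\bar\nu_1,\bar\nu_2$ have finite entropy relative to $\sigma$, and
\[
\T_\omega(\nu_1,\nu_2)-H(\nu_1|\mu_\rho)-H(\nu_2|\mu_\rho)\le n\T_a(\bar\nu_1,\bar\nu_2)-H(\bar\nu_1|\sigma)-H(\bar\nu_2|\sigma).
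\]
\end{lem}

\begin{proof}
In polar coordinates, $\mu_\rho$ is the product of $\sigma$ and of the probability measure $\lambda$ on $(0,\infty)$ with density proportional to $r^{n-1}\rho(r^2)$. Let $\lambda_{i,u}$ be the conditional law of $|x|$ under $\nu_i$ given $x/|x|=u$. The chain rule reads
\begin{equation}\label{eq:chain}
H(\nu_i|\mu_\rho)=H(\bar\nu_i|\sigma)+\int H(\lambda_{i,u}|\lambda)\,d\bar\nu_i(u),
\end{equation}
and gives the first assertion.

The cost $\omega$ is lower semicontinuous. It is nonnegative, because $\rho$ is non-increasing and $\rho(|x||y|)^2\ge\rho(|x|^2)\rho(|y|^2)$. Let $F,G$ be bounded continuous functions with $F(x)+G(y)\le\omega(x,y)$, and put
\[
\phi(u)=\log\int e^{F(ru)}\,d\lambda(r),\qquad\psi(v)=\log\int e^{G(rv)}\,d\lambda(r).
\]
Fix $u,v$ with $a(u,v)<\infty$ and let $\xi=e^{-a(u,v)}$. The functions
\[
f(r)=e^{F(ru)}\rho(r^2)r^{n-1},\qquad g(r)=e^{G(rv)}\rho(r^2)r^{n-1},\qquad h(r)=\rho(\xi r^2)r^{n-1}
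\]
satisfy $f(r)g(r')\le h(\sqrt{rr'})^2$ for all $r,r'>0$. The Pr\'ekopa-Leindler inequality in the variable $\log r$ gives $\int_0^\infty f\int_0^\infty g\le(\int_0^\infty h)^2$, that is,
\[
\phi(u)+\psi(v)\le-n\log\xi=n\,a(u,v).
\]
This bound is trivial where $a(u,v)=+\infty$. Hence $\int\phi\,d\bar\nu_1+\int\psi\,d\bar\nu_2\le n\T_a(\bar\nu_1,\bar\nu_2)$.

On the other hand, applying \eqref{eq:Gibbs} on each ray and using \eqref{eq:chain},
\[
\int F\,d\nu_1-H(\nu_1|\mu_\rho)\le\int\phi\,d\bar\nu_1-H(\bar\nu_1|\sigma),
\]
and similarly for $G$ and $\nu_2$. Add these two inequalities and take the supremum over $(F,G)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that the entropies are finite. Since $m(\nu_i)=\bary(\bar\nu_i)$, Item $(i)$ follows from Lemma \ref{lem:lift} and from Theorem \ref{thm:sphere} on $\Sd^{n-1}$.

For $(ii)$, let $z$ be given by Theorem \ref{thm:position} for $(\bar\nu_1,\bar\nu_2)$. The angular marginals of $\nu_1^z$ and $\nu_2^z$ are $(M_z)_\#\bar\nu_1$ and $(M_{-z})_\#\bar\nu_2$. The last term in \eqref{eq:chain} is the same for $\nu_i^z$ as for $\nu_i$, so $H(\nu_i^z|\mu_\rho)<\infty$ by \eqref{eq:entropy-Mz}. It remains to apply Lemma \ref{lem:lift} to $(\nu_1^z,\nu_2^z)$.
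\end{proof}

\subsection{Cauchy-type distributions}
For $\beta>n/2$, the weight $\rho(t)=(1+t)^{-\beta}$ is admissible. Denote the corresponding measure by $\mu_\beta$. Theorem \ref{thm:main} gives the following centered version of \cite[Corollary 3.4]{FGSZ}.

\begin{cor}
If $m(\nu_1)=m(\nu_2)$, there are random vectors $X\sim\nu_1$ and $Y\sim\nu_2$ such that
\[
2\beta\,\E\log\frac{\sqrt{1+|X|^2}\sqrt{1+|Y|^2}}{1+|X||Y|\,\Gamma(\theta(X,Y))}\le H(\nu_1|\mu_\beta)+H(\nu_2|\mu_\beta).
\]
\end{cor}

\section{Sharpness and the role of the centering}\label{sec:sharp}

\begin{rem}[The constants]
The constant $\frac{n+1}2$ in \eqref{eq:W2} is already optimal for symmetric pairs \cite[Remark 3.11]{FGSZ}. So the constant $n+1$ on the left of \eqref{eq:sphere} is optimal too.

For the remainder, take $\nu_1=(1+\ep u_e)\sigma$ and $\nu_2=(1-\ep u_e)\sigma$. The barycenters are at distance $\Delta=2\ep/(n+1)$, so $W_2(\nu_1,\nu_2)\ge\Delta$. The sum of the entropies is $\frac{n+1}4\Delta^2(1+o(1))$ as $\ep\to0$. Thus, in every dimension, $400$ cannot be replaced in \eqref{eq:sphere} by a number smaller than $1/4$. We do not know the best value.

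On $\R^n$, let $\nu_1$ and $\nu_2$ be the images of $\mu_\rho$ under $x\mapsto tx$ and $x\mapsto x/t$, where $t>0$. Assume that their entropies are finite, as is the case for Gaussian and Cauchy weights. Since
\[
\rho\big(|x||y|\Gamma(\theta)\big)^2\ge\rho(|x||y|)^2\ge\rho(|x|^2/t^2)\,\rho(t^2|y|^2),
\]
we have $\ho_\rho(x,y)\ge\log\frac{d\nu_1}{d\mu_\rho}(x)+\log\frac{d\nu_2}{d\mu_\rho}(y)$. These pairs therefore give equality in \eqref{eq:main}.
\end{rem}

\begin{rem}[The cost]\label{rem:infinite}
One cannot keep the cost $\alpha$ in Theorem \ref{thm:sphere}, even if both measures are centered. Let $\nu_1$ be uniform on two small antipodal caps around $\pm e$. Let $\nu_2$ spread a mass $p$ uniformly on a thin band around $\{v_e=1/2\}$, and a mass $1-p$ uniformly on a small cap around $-e$. For a suitable $p$, close to $2/3$, the measure $\nu_2$ is centered. Both entropies are finite, but every coupling gives mass at least $p-1/2$ to $\{u\cdot v<0\}$, so $\T_\alpha(\nu_1,\nu_2)=+\infty$. Taking products with the radial law of $\mu_\rho$ gives the same conclusion for $\omega_\rho$. We do not claim that $\Gamma$ is the best possible substitute for the cosine.
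\end{rem}

We end by showing that the spherical analogue of \eqref{eq:Fathi} with a single centered measure is false.

\begin{prop}\label{prop:one}
For every $n\ge2$, there are $\nu_1,\nu_2\in\Pc(\Sd^n)$, with $\nu_2$ symmetric, such that
\[
\frac n2W_2^2(\nu_1,\nu_2)>H(\nu_1|\sigma)+H(\nu_2|\sigma).
\]
\end{prop}

\begin{proof}
Let $t\in[0,\pi]$ be the distance to a fixed pole, let $x=\cos t$, and write $\E$ for the integral with respect to $\sigma$. The odd moments of $x$ vanish, and
\[
\E x^2=\frac1{n+1},\qquad\E x^4=\frac3{(n+1)(n+3)},\qquad\kappa:=\E[x^2(1-x^2)]=\frac n{(n+1)(n+3)}.
\]
For fixed $p,q\in\R$ and small $\ep>0$, put $\xi=p\ep+q\ep^2x$ and $T(t)=t+\xi\sin t$. This is an increasing diffeomorphism of $[0,\pi]$. Let $\nu_{p,q}$ be the image of $\sigma$ under the map which acts as $T$ on each meridian. Then
\[
H(\nu_{p,q}|\sigma)=-\E\left[\log T'(t)+(n-1)\log\frac{\sin T(t)}{\sin t}\right].
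\]
Here $T'(t)=1+p\ep x+q\ep^2(2x^2-1)$ and, uniformly in $t$,
\[
\log\frac{\sin T(t)}{\sin t}=x\xi-\frac{\xi^2}2+\frac{x\xi^3}3-\frac{(1+2x^2)\xi^4}{12}+O(\ep^5).
\]
Inserting the moments of $x$, we find
\[
H(\nu_{p,q}|\sigma)=\frac{n^2p^2}{2(n+1)}\ep^2+\kappa\left((n+1)(q^2-p^2q)+\frac{n^2+5n+3}{12}p^4\right)\ep^4+O(\ep^5).
\]
Take $\nu_1=\nu_{1,(n+2)/4}$ and $\nu_2=\nu_{0,-n/4}$. The measure $\nu_2$ is symmetric, since $T(\pi-t)=\pi-T(t)$ when $p=0$. The function $t$ is $1$-Lipschitz on the sphere, and monotone couplings are optimal on the line. Hence
\[
W_2^2(\nu_1,\nu_2)\ge\E\left[\Big(\ep+\frac{n+1}2\ep^2x\Big)^2(1-x^2)\right]=\frac n{n+1}\ep^2+\kappa\frac{(n+1)^2}4\ep^4.
\]
The terms of order $\ep^2$ cancel, and $H(\nu_1|\sigma)+H(\nu_2|\sigma)-\frac n2W_2^2(\nu_1,\nu_2)$ is at most
\[
\kappa\left(\frac{n^2+5n+3}{12}-\frac{(n+1)(n+2)}8\right)\ep^4+O(\ep^5)=-\kappa\,\frac{n(n-1)}{24}\,\ep^4+O(\ep^5).
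\]
This is negative for small $\ep$.
\end{proof}

\end{document}
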